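\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\normm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[Gevrey well-posedness for the dusty gas equations]{Sharp well-posedness in Gevrey spaces for the inviscid dusty gas equations}
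\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy problem for a compressible inviscid gas coupled by drag to a pressureless dust, a system that loses one derivative. In every dimension and for data of any size, we prove local well-posedness in the Gevrey class $G^s$ for $s\le 3$, and for $s\le4$ if the relative velocity of the two phases is subsonic. Both indices are optimal when constant body forces and rotation are allowed. Arbitrarily close to a uniform sonic drift if $s>3$, and to a uniform subsonic drift in a rotating frame if $s>4$, there are $G^s$ data for which no smooth solution exists on any time interval.
\end{abstract}

\maketitle

\section{Introduction and main results}

When viscosity and the volume of the grains are neglected, a gas carrying small solid particles obeys the dusty gas equations
\begin{equation}\label{dusty}
\left\{
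\begin{aligned}
&\partial_t n+\dv(nu)=0, && n\,(D_uu-\Omega u-g_1)+\nabla p=\kappa\rho w, && D_uS=\rho\Sigma,\\
&\partial_t\rho+\dv(\rho v)=0, && D_vv-\Omega v-g_2=-\kappa w, && D_v\theta=\Theta .
\end{aligned}
\right.
\end{equation}
Here $t\geq0$, $x$ lies in a torus $\T^d$ of any period, $d\ge1$, and
\[
D_u=\partial_t+u\cdot\nabla,\qquad D_v=\partial_t+v\cdot\nabla,\qquad w=v-u .
\]
The gas has density $n$, velocity $u$, pressure $p$ and entropy $S$. The dust has density $\rho$, velocity $v$ and temperature $\theta$. We call $w$ the slip. The function $\kappa$ is the drag coefficient, and $\Sigma,\Theta$ account for frictional heating and heat exchange. The constant vectors $g_1,g_2$ are body forces such as gravity or radiation pressure, and the constant skew-symmetric matrix $\Omega$ gives the Coriolis force; any of these may vanish. The physical background can be found in Saffman \cite{Sa} and Marble \cite{Ma}.

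Write $U=(p,u,S)$, $V=(v,\theta)$ and $Z=(U,V,\rho)$. The difficulty with \eqref{dusty} is that the dust has no pressure. To bound $U$ in $H^m$ one needs $\rho\in H^m$, which requires $v\in H^{m+1}$, which in turn requires $U\in H^{m+1}$. So the energy method loses one derivative, and the system is only weakly hyperbolic.

The known existence theorems for smooth gas--particle flows concern models without this loss. If the gas is viscous, parabolic smoothing restores the derivative; see Choi--Kwon \cite{CK}, Choi--Jung \cite{CJ} and Danchin \cite{Da}. If the particles have a smooth velocity distribution, the Vlasov--Euler system is solved in Sobolev spaces by Baranger--Desvillettes \cite{BD}. For \eqref{dusty} itself, the general theory of weakly hyperbolic systems \cite{Br,Ka,CNR} offers Gevrey indices that do not exceed $2$, and we know of no better result in the literature.

On the other hand, the loss is real. Squire and Hopkins \cite{SH1,HS} discovered that a uniform drift with sonic or supersonic slip is linearly unstable, with a growth rate of order $k^{1/3}$ at wave number $k$. This is the resonant drag instability, whose behavior at short wavelengths is called an ultraviolet catastrophe in the recent work \cite{HP}. For a uniform subsonic drift without rotation they found bounded growth rates, while in rotating discs they found unbounded growth for wave vectors orthogonal to the drift \cite{SH2}. These computations are linear and have constant coefficients. They leave open in which classes the nonlinear problem can be solved, and whether the instability prevents the existence of solutions. The nonlinear ill-posedness theorems of \cite{Me,LMX,LNT,Mo} do not decide this, because they rely on non-real characteristics, and those of \eqref{dusty} are always real. In this paper we answer both questions.

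\begin{assumption}[Constitutive laws]\label{ass}
The functions $n=n(p,S)$ and $\kappa,\Sigma,\Theta$ of $(U,V)$ are real analytic on an open set $\mathcal O$ of states, where $n>0$ and $\partial_pn=c^{-2}>0$. Data and solutions take their values in $\mathcal O$.
\end{assumption}

Thus $c$ is the sound speed. By the \emph{basic model} we mean the case where $S,\theta$ are absent, $n=n(p)$, and $\kappa$ is a positive constant.

\begin{definition}[Gevrey spaces]\label{def}
For $s\ge1$ and $R>0$ let
\[
\norm{f}_{s,R}=\sup_{\alpha}R^{|\alpha|}\,|\alpha|!^{-s}\norm{\partial_x^\alpha f}_{L^\infty(\T^d)} .
\]
The class $G^s$ consists of the $f$ for which this is finite for some $R$. A $G^s$ solution on $[0,T]$ is a $C^1$ solution with $\sup_t\norm{Z(t)}_{s,R}<\infty$ for some $R$. A system is well-posed in $G^s$ at $Z_0$ if, whenever $\norm{Z_0}_{s,R}<\infty$, there are $T,R'>0$ with the following properties. Each datum in a $\norm{\cdot}_{s,R}$-neighborhood of $Z_0$ has exactly one $G^s$ solution on $[0,T]$, and the solution map is Lipschitz from $\norm{\cdot}_{s,R}$ to $\sup_t\norm{\cdot}_{s,R'}$.
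\end{definition}

Our first result needs neither smallness nor a lower bound on the dust density.

\begin{theorem}[Well-posedness]\label{thm1}
Under Assumption \ref{ass}, the system \eqref{dusty} is well-posed in $G^s$ at $Z_0\in G^s$ in each of the following cases:
\begin{enumerate}
\item[(i)] $1\le s\le3$;
\item[(ii)] $1\le s\le 4$, and the initial slip is subsonic, that is, $|w|<c$ on $\T^d$ at $t=0$.
\end{enumerate}
\end{theorem}

A constant state $\bar Z=(\bar p,\bar u,\bar v,\bar\rho)$ is a steady solution of the basic model for exactly one choice of $g_1,g_2$. We then call it a uniform drift, and denote its slip and sound speed by $\bar w$ and $\bar c$. Let $J$ be the matrix with $Je_1=e_2$, $Je_2=-e_1$ and $Je_j=0$ for $j\ge3$.

\begin{theorem}[Non-existence]\label{thm2}
Let $\bar Z$ be a uniform drift of the basic model with $\bar\rho>0$, in one of the following cases:
\begin{enumerate}
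\item[(i)] $d\ge1$, $\Omega=0$ and $\bar w=\bar c\,e_1$; put $s_*=3$;
\item[(ii)] $d\ge2$, $\Omega=\omega J$ with $\omega\ne0$, and $\bar w=w_*e_2$ with $0<w_*<\bar c$; put $s_*=4$.
\end{enumerate}
For all $s>s_*$ and $R,\eps>0$ there is a datum $Z_0$, depending only on $x_1$, with $\norm{Z_0-\bar Z}_{s,R}<\eps$, such that the Cauchy problem has no solution in $C^\infty([0,T]\times\T^d)$ for any $T>0$.
\end{theorem}

A supersonic slip satisfies $\bar w\cdot e_1=\bar c$ for a suitable choice of axes, and we have the following consequence.

\begin{corollary}\label{cor}
Let $\Omega=0$, and let $\bar Z$ be a uniform drift with $\bar\rho>0$ and $\bar w\cdot e_1=\bar c$. For every $s>3$ there are data, arbitrarily close to $\bar Z$ in any norm $\norm{\cdot}_{s,R}$, for which on every time interval a smooth solution either fails to exist or fails to be unique.
\end{corollary}

\begin{remark}
(i) Theorem \ref{thm2} assumes nothing about the hypothetical solution except smoothness. In particular the solution may depend on all the variables.

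(ii) By Theorem \ref{thm2}, neither index in Theorem \ref{thm1} can be raised for the class of systems \eqref{dusty}. The examples use constant forces to sustain the drift, as in \cite{HS}, and the second one also uses rotation. We do not determine the thresholds in the special case $g_1=g_2=0$, $\Omega=0$, where Theorem \ref{thm1} still applies.
\end{remark}

\noindent{\bf The methods.} We describe the three ingredients of the proofs.

(i) In $G^s$, a space derivative applied to a term of order $j$ costs a factor $j^s$, and a time integration gains a factor $j$ if the radius is allowed to decrease. The chain $U\to v\to\rho\to U$ contains one derivative and three integrations, which gives the index $3$. Counting of this kind goes back to Leray--Ohya \cite{LO}. We prove the version for symmetrizable blocks that we need in Section \ref{sec2}.

(ii) For a subsonic slip we lengthen the chain to four integrations by two cancellations. The pressure satisfies a wave equation whose source contains $w\cdot\nabla\rho$. We absorb this term in the flux
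\[
G=(I-c^{-2}w\otimes w)\nabla p-(\kappa+nH)\rho w,
\]
where $H$ is defined in \eqref{gas}. The flux is then differentiated only along the dust flow, where $\rho$ is well behaved. The resulting system for $(D_vp,G)$ is symmetric hyperbolic exactly when $|w|<c$. Next, the equation for $\dv v$ contains $w\cdot\nabla\kappa=D_v\kappa-D_u\kappa$, whose bad part disappears if we work with $\dv v+\kappa$. The technique of canceling the worst term by an auxiliary function, and giving that function its own power of $j$ in the Gevrey norm, is due in the context of the Prandtl equation to G\'erard-Varet--Masmoudi \cite{GM} and Li--Yang \cite{LY}.

(iii) The instability is fragile, since a perturbation of $w$ of size much larger than $k^{-2/3}$ detunes the acoustic resonance. Moreover, no uniqueness theorem is available for smooth solutions. We therefore place unstable waves on disjoint intervals accumulating at $x_1=0$, and compare an arbitrary smooth solution with these waves by a Carleman estimate. The estimate holds because all strongly unstable modes have a small group velocity in the direction $x_1$.

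Sections \ref{sec2} and \ref{sec3} contain the proof of Theorem \ref{thm1}, and Sections \ref{sec4}--\ref{sec6} that of Theorem \ref{thm2}. The equations of the auxiliary functions are derived in the Appendix.

\section{Weighted symmetric systems and estimates in Gevrey norm}\label{sec2}

Consider a system for finitely many vector unknowns $X=(X_i)$,
\begin{equation}\label{abs}
\partial_tX_i+\sum_{k=1}^dA_i^k(X)\partial_kX_i=f_i(X,\nabla X).
\end{equation}
We suppose that $A_i^k$ and $f_i$ are real analytic for $X$ in an open set and all $\nabla X$. We also suppose that each block is symmetrizable: there is a smooth symmetric positive definite matrix $A_i^0(X)$ such that every $A_i^0A_i^k$ is symmetric.

\begin{proposition}\label{prop:abs}
Let $s\ge1$. Assume that there are real numbers $\ell_i$ such that
\begin{enumerate}
\item[(a)] $A_i^k$ and $f_i$ depend on $X_j$ only if $\ell_j\ge\ell_i-1$;
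\item[(b)] $f_i$ depends on $\nabla X_j$ only if $\ell_j-s\ge\ell_i-1$.
\end{enumerate}
Then \eqref{abs} is well-posed in $G^s$ at every $X^0\in G^s$. Two $G^s$ solutions with the same datum coincide as long as both are defined.
\end{proposition}

\subsection{Preliminaries}
Fix an integer $m_0>d/2$, so that $H^{m_0}(\T^d)$ is an algebra. For $0<\tau\le1$ put
\[
[f]_j=\max_{|\alpha|=j}\norm{\partial^\alpha f}_{H^{m_0}},\qquad |f|_{\tau,\ell}=\sup_{j\ge0}\,(j+1)^\ell\,\tau^j\,j!^{-s}\,[f]_j .
\]
For $\ell\geq0$ and $\tau\le R/2$ we have $C^{-1}\norm{f}_{s,\tau}\le|f|_{\tau,\ell}\le C\norm{f}_{s,R}$.

\begin{lemma}\label{lem:calc}
Let $\ell\ge3$.
\begin{enumerate}
\item[(i)] $|\partial_kf|_{\tau,\ell-s}\le\tau^{-1}|f|_{\tau,\ell}$ and $|fg|_{\tau,\ell}\le C|f|_{\tau,\ell}|g|_{\tau,\ell}$.
\item[(ii)] If $|\alpha|=j$, then
\[
\norm{\partial^\alpha(A\partial_kf)-A\partial^\alpha\partial_kf}_{H^{m_0}}\le C\tau^{-j-1}j!^s(j+1)^{1-\ell}\,|A|_{\tau,\ell-1}|f|_{\tau,\ell},
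\]
where only the terms of order at most $j$ in $|f|_{\tau,\ell}$ are needed.
\item[(iii)] Let $F$ be analytic near the range of $h\in G^s$. There are $\tau_0,r_0>0$ such that $y\mapsto F(h+y)$ is bounded and Lipschitz for $|\cdot|_{\tau,\ell}$ on the ball $|y|_{\tau,\ell}\le r_0$, uniformly in $\tau\le\tau_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality follows from $[\partial_kf]_j\le[f]_{j+1}$. The second follows from the Leibniz formula, from $\binom ji^{1-s}\le1$, and from
\begin{equation}\label{conv}
\sum_{0\le i\le j}(i+1)^{-a}(j-i+1)^{-a}\le C(j+1)^{-a},\qquad a\ge2 .
\end{equation}
The left side in (ii) is at most $C\sum_{i=1}^j\binom ji[A]_i[f]_{j-i+1}$. For $1\le i\le j$ we have $i!\,(j-i+1)!\le j!$, and hence
\[
\binom ji\,i!^s\,(j-i+1)!^s\le(j-i+1)\,j!^s .
\]
So (ii) follows from \eqref{conv} with $a=\ell-1$.

For (iii), $F$ has a bounded holomorphic extension to a complex neighborhood of the range of $h$. Cauchy's inequalities and the classical composition theorem in $G^s$ give $\norm{(\partial^\beta F)(h)}_{s,R'}\le C^{|\beta|+1}\beta!$ for some $R'>0$ and all $\beta$. By (i), the series $\sum_\beta(\partial^\beta F)(h)y^\beta/\beta!$ converges normally on a small ball, which proves (iii).
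\end{proof}

\subsection{Proof of Proposition \ref{prop:abs}}
After adding a constant to all the $\ell_i$ we may assume that $\ell_i\ge s+4$. Fix a small $\tau_0>0$, and then a small $r>0$. For $\Lambda\ge1$ put
\[
\tau(t)=\tau_0e^{-\Lambda t},\qquad\normm{Y}_\ell=\sup_{0\le t\le1/\Lambda}|Y(t)|_{\tau(t),\ell}.
\]
Let $\mathcal B$ be the set of $Y\in C^1([0,1/\Lambda]\times\T^d)$ such that $\normm{Y_i}_{\ell_i}\le r$ for all $i$ and $|\partial_tY|\le\Lambda$. We write $X=X^0+Y$. The constants below do not depend on $\Lambda$. By (a), (b) and Lemma \ref{lem:calc}, for $Y\in\mathcal B$,
\begin{equation}\label{coef}
\normm{A_i^k(X)}_{\ell_i-1}+\normm{f_i(X,\nabla X)}_{\ell_i-1}\le C .
\end{equation}

{\it Step (i). The linear estimate.} Let $Y\in\mathcal B$ and $\ell\in\{\ell_i,\ell_i-s\}$. Let $W$ be the solution, smooth in $x$, of the linear symmetrizable system $\partial_tW+\sum_kA_i^k(X)\partial_kW=F$. We claim that for large $\Lambda$
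\begin{equation}\label{lin}
\normm{W}_\ell\le C|W(0)|_{\tau_0,\ell}+C\Lambda^{-1}\normm{F}_{\ell-1}.
\end{equation}
The $H^{m_0}$ energy estimate for this system holds with a constant independent of $\Lambda$, because $\int_0^{1/\Lambda}\norm{\partial_tX}_{L^\infty}dt\le1$. We apply it to $\partial^\alpha W$ with $|\alpha|=j\le j_0$. Let $N_{j_0}<\infty$ be the norm $\normm{W}_\ell$ restricted to orders at most $j_0$. Lemma \ref{lem:calc}(ii) and \eqref{coef} give
\[
[W(t)]_j\le C[W(0)]_j+C\big(\normm{F}_{\ell-1}+N_{j_0}\big)\,j!^s(j+1)^{1-\ell}\int_0^t\tau(t')^{-j}\,dt' .
\]
The integral is at most $2\tau(t)^{-j}/((j+1)\Lambda)$. Thus $N_{j_0}\le C|W(0)|_{\tau_0,\ell}+C\Lambda^{-1}(\normm{F}_{\ell-1}+N_{j_0})$. We absorb the last term and let $j_0\to\infty$ to obtain \eqref{lin}.

{\it Step (ii). Existence and dependence on the datum.} Let $X^0+y$ be a datum with all $|y_i|_{\tau_0,\ell_i}$ small compared with $r$. For $Y\in\mathcal B$ define $Y^+$ by $Y^+(0)=y$ and
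\[
\partial_tY_i^++\sum_kA_i^k(X)\partial_kY_i^+=f_i(X,\nabla X)-\sum_kA_i^k(X)\partial_kX_i^0 .
\]
By \eqref{coef} and \eqref{lin}, $\normm{Y_i^+}_{\ell_i}\le r$ for large $\Lambda$. The equation then gives $|\partial_tY^+|\le C\le\Lambda$, so $Y^+\in\mathcal B$.

Take a second pair $(\tilde Y,\tilde y)$, and set $\mathcal N(Y)=\sum_i\normm{Y_i}_{\ell_i-s}$. The difference $Y_i^+-\tilde Y_i^+$ solves the linear system with source
\[
f_i(X,\nabla X)-f_i(\tilde X,\nabla\tilde X)-\sum_k\big(A_i^k(X)-A_i^k(\tilde X)\big)\partial_k(X_i^0+\tilde Y_i^+).
\]
The last factor is bounded in $\normm{\cdot}_{\ell_i-s}$. Conditions (a) and (b) are unchanged if all the weights are lowered by $s$. Hence Lemma \ref{lem:calc} bounds this source in $\normm{\cdot}_{\ell_i-s-1}$ by $C\mathcal N(Y-\tilde Y)$, and \eqref{lin} gives
\begin{equation}\label{contr}
\mathcal N(Y^+-\tilde Y^+)\le C\sum_i|y_i-\tilde y_i|_{\tau_0,\ell_i-s}+C\Lambda^{-1}\mathcal N(Y-\tilde Y).
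\end{equation}
For large $\Lambda$ the iterates therefore converge for $\mathcal N$. The limit solves \eqref{abs} and retains the bounds defining $\mathcal B$. The Lipschitz dependence follows from \eqref{contr}.

{\it Step (iii). Uniqueness.} If $X$ is a $G^s$ solution with datum $X^0$, the equation shows that $\partial_tX$ is bounded in some norm $\norm{\cdot}_{s,R}$. So $|X_i(t)-X_i^0|_{\tau_0,\ell_i}\le Ct$ for small $\tau_0$, and $X-X^0\in\mathcal B$ for large $\Lambda$. By \eqref{contr}, two such solutions agree for a short time. The argument can be restarted at any time up to which they agree. This completes the proof. \qed

\section{Proof of Theorem \ref{thm1}: well-posedness}\label{sec3}

\subsection{General data}
Put $H=-\Sigma\,\partial_Sn/n$. The equations for $U$ and $V$ read
\begin{gather}
\frac{D_up}{nc^2}+\dv u=\rho H,\qquad D_uu+\frac{\nabla p}n=\frac{\kappa\rho}nw+\Omega u+g_1,\qquad D_uS=\rho\Sigma,\label{gas}\\
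D_vv=-\kappa w+\Omega v+g_2,\qquad D_v\theta=\Theta.\label{dust}
\end{gather}
The block \eqref{gas} is symmetrized by $\operatorname{diag}(1/(nc^2),nI,1)$. Together with $D_v\rho=-\rho\dv v$ we obtain a system of the form \eqref{abs}. Choose
\[
\ell_\rho=0,\qquad\ell_U=1,\qquad\ell_V=2 .
\]
Then (a) holds, since \eqref{dust} does not contain $\rho$. The only derivative in a source is $\dv v$, and (b) becomes $2-s\ge-1$. Proposition \ref{prop:abs} proves part (i).

\subsection{Subsonic data}
Where $|w|<c$, the matrix $a=I-c^{-2}w\otimes w$ is positive definite. We introduce three auxiliary functions:
\begin{equation}\label{aux}
\varphi=w\cdot\nabla p+nc^2(\rho H-\dv u),\qquad G=a\nabla p-(\kappa+nH)\rho w,\qquad h=\dv v+\kappa .
\end{equation}
By \eqref{gas}, $\varphi=D_vp$. The next lemma, proved in the Appendix, does not assume the equation for $\rho$.

\begin{lemma}\label{lem:aux}
There are analytic functions $F_1,F_2$ of $(Z,\nabla U,\nabla V)$, and an analytic function $F_3$ of $(Z,\nabla V,\varphi,G)$ that is affine in $(\varphi,G)$, with the following property. Let $Z$ be smooth and satisfy \eqref{gas}, \eqref{dust} and $|w|<c$. Put $e=\partial_t\rho+\dv(\rho v)$. Then
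\begin{equation}\label{auxeq}
\left\{
\begin{aligned}
&c^{-2}(D_v-2w\cdot\nabla)\varphi-\dv G=F_1+nHe,\\
&a^{-1}D_vG-\nabla\varphi=F_2-(\kappa+nH)\,e\,a^{-1}w,\\
&D_vh=F_3 .
\end{aligned}
\right.
\end{equation}
\end{lemma}

\begin{proof}[Completion of the proof of Theorem \ref{thm1}]
Regard $\varphi,G,h$ as independent unknowns. We call \emph{extended system} the system formed by \eqref{gas}, \eqref{dust}, by \eqref{auxeq} with $e$ replaced by $0$, and by
\[
D_v\rho=-\rho\,(h-\kappa).
\]
The block $(\varphi,G)$ is symmetric hyperbolic, with $A^0=\operatorname{diag}(c^{-2},a^{-1})$. All principal coefficients depend only on $(U,V)$, and those of the block $V$ only on $v$. The weights and the arguments of the sources are as follows.
\[
\begin{array}{c|c|l}
\text{block}&\ell&\text{arguments of the source}\\ \hline
V&2&U,\ V\\
U&1&U,\ V,\ \rho\\
\rho&0&U,\ V,\ \rho,\ h\\
h&-1&U,\ V,\ \rho,\ \varphi,\ G,\ \nabla V\\
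(\varphi,G)&-2&U,\ V,\ \rho,\ \nabla U,\ \nabla V
\end{array}
\]
Condition (a) holds in each row. Condition (b) reduces to $2-s\ge-2$ in the fourth row and to $1-s\ge-3$ in the fifth. So Proposition \ref{prop:abs} applies for $s\le4$.

We solve the extended system with the initial values of $\varphi,G,h$ given by \eqref{aux}. By Lemma \ref{lem:calc}, these values depend in a Lipschitz way on the datum, with a smaller radius. Let $\tilde\varphi,\tilde G,\tilde h$ be the right sides of \eqref{aux} computed from the solution. They satisfy \eqref{auxeq} with $e=\rho(\tilde h-h)$. On subtraction $F_1$ and $F_2$ drop out, and $(\tilde\varphi-\varphi,\tilde G-G,\tilde h-h)$ solves a linear homogeneous symmetric hyperbolic system with zero data. It therefore vanishes. Thus $e=0$, and $Z$ solves \eqref{dusty}.

Conversely, by Lemma \ref{lem:aux} every $G^s$ solution of \eqref{dusty} gives a $G^s$ solution of the extended system as long as it is subsonic. If it agrees with $Z$ up to some time, it stays subsonic slightly longer. Uniqueness thus follows from Proposition \ref{prop:abs}.
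\end{proof}

\section{Proof of Theorem \ref{thm2}: the dispersion relation}\label{sec4}

By a Galilean transformation and a change of units we may assume that $\bar v=0$ and $n(\bar p)=\bar c=\kappa=1$. This only affects $g_1,g_2$, the size of $\Omega$ and the period. The linearization of the basic model at $\bar Z$ is the operator
\[
L\begin{pmatrix}p\\u\\v\\\rho\end{pmatrix}=
\begin{pmatrix}
(\partial_t-\bar w\cdot\nabla)p+\dv u\\
(\partial_t-\bar w\cdot\nabla)u+\nabla p-\Omega u-\bar\rho(v-u)-(\rho-\bar\rho p)\bar w\\
\partial_tv-\Omega v+v-u\\
\partial_t\rho+\bar\rho\dv v
\end{pmatrix}.
\]
Write $x=(x_1,x')$ and $L=\partial_t-\mathcal A(\partial_1,\partial_{x'})$. For $\lambda,z\in\mathbb C$ and $\xi'\in\R^{d-1}$ let
\[
P(\lambda,z,\xi')=\det\big(\lambda-\mathcal A(z,i\xi')\big).
\]
This polynomial is monic in $\lambda$, of degree $N=2d+2$.

\begin{proposition}\label{prop:disp}
In both cases of Theorem \ref{thm2} the following statements hold.
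\begin{enumerate}
\item[(a)] There are $\delta_0,\gamma_0,C_0>0$ such that, if $P(\lambda,z,\xi')=0$, $\re\lambda\ge\gamma_0$ and $|\re z|\le\delta_0\re\lambda$, then
\[
\partial_\lambda P\ne0,\qquad|\partial_zP|\le C_0\,|\partial_\lambda P|/\re\lambda .
\]
\item[(b)] For large real $k$ there is a root $\lambda_k$ of $P(\cdot,ik,0)$ such that $k^{-1/s_*}\lambda_k$ converges to a limit with positive real part.
\end{enumerate}
\end{proposition}

In this section $\gamma=\re\lambda$ is large and $|\re z|\le2\delta_0\gamma$, with $\delta_0\le1/8$. The constants $c_1,C$ are positive and independent of $\lambda,z,\xi'$. The dot denotes the bilinear product. Put
\[
\eta=(z,i\xi'),\qquad\nu=\lambda-\bar w\cdot\eta,\qquad R=(\lambda+1-\Omega)^{-1},\qquad M=\nu+\bar\rho-\Omega-\bar\rho R .
\]
Since $\re\nu\ge3\gamma/4$ and $M=\nu+O(1)$, the matrix $M$ is invertible. We eliminate $v=Ru$ and $u=M^{-1}((\rho-\bar\rho p)\bar w-p\eta)$, and use $p$ and $\rho-\bar\rho p$ as the remaining unknowns. This gives $P=\det(\lambda+1-\Omega)\,\det M\cdot F$, where
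\begin{equation}\label{F}
F=(\nu-\eta\cdot M^{-1}\eta)(\lambda+\bar\rho\,\eta\cdot RM^{-1}\bar w)-\bar\rho\,(\eta\cdot M^{-1}\bar w)(\lambda-\eta\cdot RM^{-1}\eta).
\end{equation}
Both statements are unchanged if $P$ is multiplied by a non-vanishing holomorphic function of $(\lambda,z)$.

\subsection{The sonic case}
Here $\Omega=0$ and $\bar w=e_1$. Let
\[
b=\frac{\bar\rho}{\lambda(\lambda+1)},\qquad\mu=\lambda+\bar\rho-\frac{\bar\rho}{\lambda+1},
\]
so that $\re\mu\ge\gamma$ and $\mu=\lambda+O(1)$. Then $M=\mu-z$, and \eqref{F} reduces to
\[
F=-\frac{\lambda}{\mu-z}\,\Phi,\qquad\Phi=bz^2+2\mu z-\lambda\mu-|\xi'|^2 .
\]
As $k\to\infty$, $k^{-4/3}\Phi(k^{1/3}\zeta,ik,0)\to-\bar\rho\zeta^{-2}+2i\zeta$ locally uniformly in $\re\zeta>0$. The limit vanishes at $\zeta=(\bar\rho/2)^{1/3}e^{-i\pi/6}$, so Hurwitz's theorem gives (b).

To prove (a), suppose that $\Phi=0$ and put $y=bz/\mu$. Then
\begin{equation}\label{zy}
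z(2+y)=\lambda+|\xi'|^2/\mu .
\end{equation}
With $q=1+|\xi'|^2/|\mu|^2$, the right side has real part at least $\gamma q$ and modulus at most $C|\lambda|q$. Since $|\re z|\le\gamma/4$, we get $|zy|\ge\gamma q/2$. Dividing \eqref{zy} by $zy$ gives $|2+y|\le C|\lambda||y|/\gamma$. Consequently
\begin{equation}\label{zlow}
|y|\ge c_1\gamma/|\lambda|,\qquad|z|\ge c_1\gamma|\lambda|^2 .
\end{equation}
Differentiating $\Phi$ and using \eqref{zlow}, we find
\begin{equation}\label{der}
\partial_z\Phi=2\mu(1+y),\qquad\partial_\lambda\Phi=2z\Big(1-y+O\Big(\frac{1+|y|}{|\lambda|}\Big)\Big).
\end{equation}

We claim that $|1-y|\ge c_1\gamma(1+|y|)/|\lambda|$. This is clear if $|1-y|\ge1/2$. Otherwise $|z|$ is comparable to $|\lambda|^3$, and \eqref{zy} gives $|\xi'|^2\le C|\lambda|^4$. Hence
\[
\re\big(3\mu+\mu(y-1)\big)=\re\frac{\lambda\mu}z+\frac{|\xi'|^2\re z}{|z|^2}=O(|\lambda|^{-1}).
\]
It follows that $|\mu||y-1|\ge3\gamma-1$, which proves the claim. For large $\gamma$, the claim, \eqref{zlow} and \eqref{der} yield
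\[
|\partial_\lambda\Phi|\ge c_1\gamma^2|\lambda|(1+|y|),\qquad|\partial_z\Phi|\le C|\lambda|(1+|y|),
\]
and (a) follows.

\subsection{The subsonic case with rotation}
Now $\Omega=\omega J$ and $\bar w=w_*e_2$ with $0<w_*<1$. Let $\xi=(\im z,\xi')$. Then $\nu=\lambda-iw_*\xi_2$ has real part $\gamma$ and does not depend on $z$. On the plane spanned by $e_1,e_2$ we have $R=R_0+R_1J$ and $M^{-1}=M_0+M_1J$, with scalars
\[
R_0=O(|\lambda|^{-1}),\quad R_1=\frac{\omega}{(\lambda+1)^2+\omega^2},\quad M_0=\nu^{-1}+O(|\nu|^{-2}),\quad M_1=O(|\nu|^{-2}).
\]
On all of $\mathbb C^d$ we have $\tilde R:=R-R_0I=O(|\lambda|^{-2})$. Since $\eta\cdot\bar w=\lambda-\nu$ and $\eta\cdot J\bar w=-w_*z$,
\begin{equation}\label{prod}
\eta\cdot M^{-1}\bar w=M_0(\lambda-\nu)-M_1w_*z,\qquad\eta\cdot\tilde RM^{-1}\bar w=-R_1\big(M_0w_*z+M_1(\lambda-\nu)\big).
\end{equation}
Put $E=\nu-\eta\cdot M^{-1}\eta$. Then
\begin{equation}\label{E}
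\nu E=\nu^2+|\xi|^2+O\big(\delta_0\gamma(|\xi|+\gamma)\big)+O\big(|\eta|^2/|\nu|\big).
\end{equation}
We shall see that $E\neq0$. Substituting $R=R_0+\tilde R$ in \eqref{F}, we obtain
\begin{equation}\label{Phi}
\Phi:=\frac F{\lambda E}=1+\frac{\bar\rho}\lambda\,\eta\cdot\tilde RM^{-1}\bar w-\frac{\bar\rho}\lambda\,(\eta\cdot M^{-1}\bar w)\,Q,\qquad Q=\frac{\lambda-R_0\nu-\eta\cdot\tilde RM^{-1}\eta}E .
\end{equation}
Let $\vartheta=(1+w_*)/2$. We distinguish two regions, taking $\delta_0$ small.

{\it The region $|\nu|>\vartheta|\xi|$.} Here $|\lambda|\ge(1-w_*/\vartheta)|\nu|$. So $|\lambda|$ and $|\nu|$ are comparable, and $|\eta|\le C|\nu|$. Both factors of $\nu^2+|\xi|^2=(\nu+i|\xi|)(\nu-i|\xi|)$ have real part $\gamma$, and one of them has modulus at least $|\nu|$. Thus \eqref{E} gives $|E|\ge\gamma/2$. Then $Q=O(|\lambda|/\gamma)$ and $\Phi=1+O(1/\gamma)$. This region contains no zero of $P$.

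{\it The region $|\nu|\le\vartheta|\xi|$.} Here $|\lambda|+|\eta|\le C|\xi|$, and \eqref{E} gives $|E|\ge c_1|\xi|^2/|\nu|$. Hence $Q=O(|\nu|/|\xi|+|\lambda|^{-2})$. Put
\[
\epsilon=\frac1{|\lambda|}+\frac1{|\nu|},\qquad\beta=\bar\rho\,\omega w_*,\qquad Y=\frac{\beta z}{\lambda^3\nu}.
\]
By \eqref{prod}, the second term in \eqref{Phi} equals $-Y(1+O(\epsilon))+O(\epsilon)$. Also $\eta\cdot M^{-1}\bar w=O(\epsilon|\lambda|+|z||\nu|^{-2})$, so the third term is
\[
O\Big(\epsilon+\frac{|z|}{|\lambda||\nu||\xi|}+\frac{|z|}{|\lambda|^3|\nu|^2}\Big)=O\big(\epsilon(1+|Y|)\big).
\]
Therefore
\begin{equation}\label{Phi2}
\Phi=1-Y+O\big(\epsilon(1+|Y|)\big).
\end{equation}
In particular $\Phi(k^{1/4}\zeta,ik,0)\to1-i\beta\zeta^{-4}$ locally uniformly in $\re\zeta>0$. Since $\beta$ is real and non-zero, the limit has a zero in this half-plane, and (b) follows.

Consider now a zero of $\Phi$ with $|\re z|\le\delta_0\gamma$. There $Y=1+O(\epsilon)$, so $|z|$ is comparable to $|\lambda|^3|\nu|$. The bidisc of radius $\delta_0\gamma/4$ about $(\lambda,z)$ thus lies in the present region, and on it the remainder in \eqref{Phi2} is holomorphic and $O(\epsilon)$. Cauchy's inequalities give
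\[
\partial_z\Phi=O(\epsilon/\gamma),\qquad\partial_\lambda\Phi=Y\,\frac{3\nu+\lambda}{\lambda\nu}+O(\epsilon/\gamma).
\]
To obtain (a), it remains to show that $|3\nu+\lambda|\ge c_1(|\lambda|+|\nu|)$ for a small fixed $c_1$. Suppose not. Then $\nu=-\lambda/3+O(c_1|\lambda|)$ and $4\gamma=\re(3\nu+\lambda)=O(c_1|\lambda|)$. Hence
\[
\beta z=Y\lambda^3\nu=-\tfrac13|\lambda|^4\big(1+O(c_1+\epsilon)\big),
\]
which contradicts $|\re z|\le\gamma$. The proof of Proposition \ref{prop:disp} is complete. \qed

\section{Proof of Theorem \ref{thm2}: a Carleman estimate}\label{sec5}

In this section $x_1$ ranges over $\R$, and norms are taken on $\R_t\times\R\times\T^{d-1}$. The main estimate is the following.

\begin{proposition}\label{prop:carl}
There are $\delta\in(0,1)$, $\gamma_1,C>0$ and an integer $m$ with the following property. Let $x_*\in\R$ and $\psi=t+\delta(x_1-x_*)^2$. Let $W$ be smooth in $t\ge0$, supported in $\{t\le1,\ |x_1-x_*|\le1\}$, and zero for $t\le0$. Then
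\[
\norm{e^{-\gamma\psi}W}_{H^{-m}}\le C\gamma^N\norm{e^{-\gamma\psi}LW}_{L^2},\qquad\gamma\ge\gamma_1 .
\]
\end{proposition}

As in the construction of fundamental solutions for operators with constant coefficients \cite[Chapters 7 and 10]{Ho}, we move the Laplace variable away from the zeros of $P$. The additional point is that one displacement works for a whole strip of values of $z$.

\begin{lemma}\label{lem:disc}
There are $\delta,r_*\in(0,1)$ and $\gamma_1>0$ such that, for every $\xi'$ and every $\lambda_0$ with $\re\lambda_0=\gamma\ge\gamma_1$, the disc $|\lambda-\lambda_0|<1$ contains a disc $\Delta$ of radius $r_*$ for which
\[
|P(\lambda,z,\xi')|\ge r_*^N\qquad\text{whenever }\lambda\in\Delta,\ |\re z|\le2\delta\gamma .
\]
\end{lemma}

\begin{proof}
Let $\Gamma(\xi')$ be the set of all roots $\lambda$ of $P(\cdot,i\zeta,\xi')$ with $\zeta\in\R$. By the Tarski--Seidenberg theorem \cite{BCR}, the condition $\lambda\in\Gamma(\xi')$ is determined by the signs of finitely many real polynomials in $(\re\lambda,\im\lambda,\xi')$. For fixed $\xi'$, the set $\Gamma(\xi')$ is the projection of a semialgebraic set of dimension one, so it has empty interior. It is therefore contained in the zero set of the product of those polynomials that do not vanish identically for this $\xi'$. The degree of this product is bounded independently of $\xi'$.

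Let $\lambda_1$ be a point where the modulus of the product is maximal on $|\lambda-\lambda_0|\le1/2$. Since all norms on polynomials of bounded degree are equivalent, the product does not vanish on $|\lambda-\lambda_1|\le3r_*$, where $r_*\le1/6$ depends only on the bound for the degree.

Suppose that $P(\lambda,z,\xi')=0$ with $|\lambda-\lambda_1|\le2r_*$ and $|\re z|\le2\delta\gamma$. Take $\delta\le\delta_0/4$ and $\gamma_1$ large, and move $z$ horizontally to the imaginary axis. By Proposition \ref{prop:disp}(a), the root can be followed, and its speed is at most $2C_0/\gamma$ as long as $|\lambda-\lambda_0|\le2$. If $4C_0\delta<r_*$, it ends at a point of $\Gamma(\xi')$ within $3r_*$ of $\lambda_1$, which is impossible. So all roots are at distance at least $r_*$ from $\Delta=\{|\lambda-\lambda_1|<r_*\}$. As $P$ is monic, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:carl}]
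Take $x_*=0$, and put $\alpha=\delta\gamma$ and $B=\norm{e^{-\gamma\psi}LW}_{L^2}$. Fix $\xi=(\zeta,\xi')$ with $\zeta\in\R$. Let $f(\lambda,x_1)$ and $g(\lambda,x_1)$ be the Laplace transforms in $t$ of the Fourier coefficients of index $\xi'$ of $W$ and $LW$. Then $(\lambda-\mathcal A(\partial_1,i\xi'))f=g$. The function
\[
\mathcal H(\lambda)=\int e^{-i\zeta y-\alpha y^2}f(\lambda,y)\,dy
\]
is entire, and $\mathcal H(\gamma+i\tau)$ is the Fourier transform of $e^{-\gamma\psi}W$ at $(\tau,\xi)$.

Let $\re\lambda_0=\gamma$ and let $\lambda\in\Delta$. By Lemma \ref{lem:disc} and Cramer's rule, $\mathcal R(z)=(\lambda-\mathcal A(z,i\xi'))^{-1}$ is holomorphic in $|\re z|\le2\alpha$, and is bounded there by $C(|\lambda|+|z|+|\xi'|)^N$. Fourier transformation in $x_1$ gives $\mathcal H(\lambda)=\int\mathcal K(y)g(\lambda,y)\,dy$, with
\[
\mathcal K(y)=\frac1{\sqrt{4\pi\alpha}}\int_\R e^{-(\zeta-\zeta_1)^2/(4\alpha)-i\zeta_1y}\,\mathcal R(i\zeta_1)\,d\zeta_1 .
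\]
For $|y|\le1$ we shift the contour to $\zeta_1=\zeta+\sigma-2i\alpha y$, $\sigma\in\R$. The exponent becomes $-\sigma^2/(4\alpha)-i\zeta y-\alpha y^2$. Hence $|\mathcal K(y)|\le Ce^{-\alpha y^2}(|\lambda_0|+|\xi|)^N$. As $|\re\lambda-\gamma|\le1$ and $W$ is supported in $0\le t\le1$, we conclude that
\begin{equation}\label{good}
|\mathcal H(\lambda)|\le CB\,(|\lambda_0|+|\xi|)^N,\qquad\lambda\in\Delta .
\end{equation}

Let $B_1=\sup_{\re\lambda=\gamma}|\mathcal H(\lambda)|(|\lambda|+|\xi|)^{-N}$, which is finite. For $|\sigma|\le1$, the restriction of $\mathcal H$ to $\re\lambda=\gamma+\sigma$ is the convolution of its restriction to $\re\lambda=\gamma$ with the Fourier transform of $e^{-\sigma t}\chi_0(t)$. Here $\chi_0\in C_0^\infty$ equals $1$ on $[0,1]$. Therefore
\begin{equation}\label{bad}
|\mathcal H(\lambda)|\le CB_1(|\lambda_0|+|\xi|)^N,\qquad|\lambda-\lambda_0|\le1 .
\end{equation}
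The function $\log|\mathcal H|$ is subharmonic. We bound its value at $\lambda_0$ by its mean over the unit disc, using \eqref{good} on $\Delta$ and \eqref{bad} elsewhere. Taking the supremum over $\lambda_0$, we get $B_1\le CB^{r_*^2}B_1^{1-r_*^2}$, that is, $B_1\le CB$. Thus the Fourier transform of $e^{-\gamma\psi}W$ is bounded by $CB(\gamma+|\tau|+|\xi|)^N$. The estimate follows with $m=N+d+1$.
\end{proof}

\section{Completion of the proof of Theorem \ref{thm2}}\label{sec6}

\subsection{The initial datum}
Given $s>s_*$, choose positive numbers $\mathsf a,\mathsf b$ with
\[
1/s<\mathsf a,\qquad\mathsf a+3\mathsf b<1/s_*,
\]
and put
\[
r_j=4^{-j},\qquad k_j=r_j^{-1/\mathsf b},\qquad\eps_j=\exp(-k_j^{\mathsf a}).
\]
Let $E_j$ be a unit eigenvector of $\mathcal A(ik_j,0)$ for the eigenvalue $\lambda_{k_j}$ of Proposition \ref{prop:disp}(b). Let $\chi_1$ be a function of Gevrey class $2$, supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. Define
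\[
Z_0=\bar Z+\sum_{j\ge j_0}\eps_j\,\chi_1\Big(\frac{x_1-4r_j}{r_j}\Big)\re\big(e^{ik_jx_1}E_j\big).
\]
The terms have disjoint supports, contained in $(2r_j,6r_j)$. The derivative of order $l\geq1$ of the $j$-th term is bounded by
\[
C^l\eps_j\max_{0\le i\le l}k_j^{\,l-i+\mathsf bi}\,i!^2\le C^l\eps_j^{1/2}\max_{0\le i\le l}l^{(l-i+\mathsf bi)/\mathsf a+2i}\le C^l\eps_j^{1/2}\,l^{\,l/\mathsf a},
\]
because $\mathsf b+2\mathsf a\le1$. Since $1/\mathsf a<s$, we have $\norm{Z_0-\bar Z}_{s,R}<\eps$ for large $j_0$. Moreover $Z_0-\bar Z$ vanishes to infinite order at $x_1=0$.

Suppose, for a contradiction, that a smooth solution $Z$ exists, and put $D=Z-\bar Z$. Near $\{t=x_1=0\}$,
\begin{equation}\label{quad}
|LD|\le C|D|\,\big(|D|+|\nabla_xD|\big).
\end{equation}
By induction on the number of time derivatives, the equation shows that $D$ vanishes to infinite order on $\{t=x_1=0\}$.

\subsection{Choice of a scale and a stability estimate}
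From now on $j$ is large, and we write $r,k,\eps,E$ for $r_j,k_j,\eps_j,E_j$. Constants are independent of $j$. Let
\[
\psi=t+\delta(x_1-4r)^2,\qquad Q(\varrho)=\{t\ge0,\ \psi\le\varrho\},\qquad\cM(\varrho)=\sup_{Q(\varrho)}|D|,
\]
for $r^3\le\varrho\le\delta r^2$. On the base of $Q(\varrho)$ we have $D=\eps\re(e^{ikx_1}E)$, and this base contains a full period of the wave. Also $t+|x_1|\le6r$ on $Q(\varrho)$. Hence
\begin{equation}\label{Mb}
\eps/2\le\cM(\varrho)\le C_l\,k^{-l}\qquad\text{for every }l .
\end{equation}
In particular $1\le\log(1/\cM(\varrho))\le2k^{\mathsf a}$. The interval $[r^3,\delta r^2]$ contains a geometric progression of ratio $8$ with at least $c_1\log k$ terms. So there is a constant $A\geq1$, independent of $j$, such that $\log(1/\cM)$ changes by a factor at most $A$ at some step of this progression. We can therefore fix $\varrho\in[8r^3,\delta r^2]$ with
\begin{equation}\label{doub}
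\cM(\varrho/8)\ge\cM^A,\qquad\text{where }\cM:=\cM(\varrho).
\end{equation}

Let $\chi\in C^\infty(\R)$ equal $1$ on $(-\infty,1/2]$ and be supported in $(-\infty,1)$. Given $\lambda_*\in\{0,\lambda_k\}$ and $\gamma$ with $\max(\gamma_1,\re\lambda_*)\le\gamma\le k$, we set, for $t\geq0$,
\[
D_*=\eps\re\big(e^{\lambda_*t+ikx_1}E\big),\qquad W=\chi(\psi/\varrho)\,(D-D_*),\qquad\cW=e^{-\gamma\psi}W .
\]
Then $W=0$ at $t=0$, and we extend it by zero to $t<0$. Below, $\norm{\cdot}$ is the $L^2$ norm in $(t,x)$.

\begin{lemma}\label{lem:stab}
For every fixed $A'>0$ and all large $j$,
\[
\norm{\cW}\le\cM^{-1/2}\,\mathcal E+\cM^{A'},\qquad\mathcal E:=\norm{e^{-\gamma\psi}LD_*}_{L^2(Q(\varrho))}+\cM\eps+e^{-(\gamma-\re\lambda_*)\varrho/2}.
\]
\end{lemma}

\begin{proof}
Define $K$ by $K^{2m+N+2}=\cM^{-1/2}$. By \eqref{Mb}, $K\ge k^2$. Since $t\le\psi$, we have
\begin{equation}\label{Dstar}
e^{-\gamma\psi}|\partial_x^\alpha D_*|\le\eps k^{|\alpha|}e^{-(\gamma-\re\lambda_*)\psi}.
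\end{equation}
As $D$ is smooth and $\gamma,\varrho^{-1}\le k$, it follows that $\norm{\nabla_x^l\cW}\le C_lk^l\le C_lK^{l/2}$ for all $l$. Splitting the space frequencies at $K$ gives
\begin{equation}\label{tail}
\norm{\nabla_x\cW}\le K\norm{\cW}+O(K^{-\infty}).
\end{equation}

Writing $\chi$ for $\chi(\psi/\varrho)$, we have $LW=\chi LD-\chi LD_*+[L,\chi](D-D_*)$. The derivatives of $\chi$ are $O(k)$ and are supported in $\psi\ge\varrho/2$, where
\[
e^{-\gamma\psi}(|D|+|D_*|)\le Ce^{-(\gamma-\re\lambda_*)\varrho/2}.
\]
In the term $\chi LD$ we use \eqref{quad}, bound the first factor by $\cM$, and substitute $\chi D=W+\chi D_*$ in the second. With \eqref{Dstar} and \eqref{tail} this yields
\[
B:=\norm{e^{-\gamma\psi}LW}\le C\cM\big(k\norm{\cW}+\norm{\nabla_x\cW}\big)+Ck\mathcal E\le CK\big(\cM\norm{\cW}+\mathcal E\big)+O(K^{-\infty}).
\]
Expressing $\partial_tW$ by means of $LW$, we also get $\norm{\cW}_{H^1}\le B+CK\norm{\cW}+O(K^{-\infty})$.

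Now split the space-time frequencies at $K^2$ and apply Proposition \ref{prop:carl}:
\begin{align*}
\norm{\cW}&\le K^{-2}\norm{\cW}_{H^1}+K^{2m}\norm{\cW}_{H^{-m}}\\
&\le CK^{-1}\norm{\cW}+CK^{2m+N+1}\big(\cM\norm{\cW}+\mathcal E\big)+O(K^{-\infty}).
\end{align*}
By the choice of $K$, the terms containing $\norm{\cW}$ can be absorbed, and $O(K^{-\infty})\le\cM^{A'}$. The lemma follows.
\end{proof}

\subsection{The contradiction}
We apply Lemma \ref{lem:stab} twice.

{\it Step (i). The solution is exponentially close to $\bar Z$.} Put $A_1=A(d+3)+2$. Take $\lambda_*=0$, and define $\gamma$ by $e^{-\gamma\varrho/4}=\cM^{A_1}$. Then $\gamma_1\le\gamma\le Ck^{\mathsf a+3\mathsf b}\le k$, and $\mathcal E\le Ck\eps+\cM^{2A_1}$. On $Q(\varrho/4)$ we have $\chi=1$ and $e^{\gamma\psi}\le\cM^{-A_1}$. So Lemma \ref{lem:stab} with $A'=2A_1$, together with \eqref{Mb}, gives
\[
\norm{D}_{L^2(Q(\varrho/4))}\le\cM^{-A_1-1}\eps+\cM^{A_1-1}.
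\]

On the other hand, $D$ is Lipschitz. Hence $|D|\ge\cM(\varrho/8)/2$ on a half-ball of radius $c_1\cM(\varrho/8)$ about a maximum point in $Q(\varrho/8)$. By \eqref{Mb} this half-ball lies in $Q(\varrho/4)$. Using \eqref{doub}, we obtain
\[
\norm{D}_{L^2(Q(\varrho/4))}\ge c_1\cM^{A(d+3)/2}\ge\cM^{A_1-2}.
\]
The two bounds give $\cM^{2A_1-1}(1-\cM)\le\eps$, and therefore
\begin{equation}\label{exp}
\cM\le\eps^{4\sigma},\qquad\sigma:=1/(8A_1).
\end{equation}

{\it Step (ii). The solution follows the unstable wave.} Take $\lambda_*=\lambda_k$ and $\gamma=(1+\sigma)\re\lambda_k$. Now $LD_*=0$. Moreover
\begin{equation}\label{long}
\varrho\re\lambda_k\ge c_1k^{1/s_*-3\mathsf b}\gg k^{\mathsf a},
\end{equation}
so that $\mathcal E\le\cM\eps+\eps^3$. Lemma \ref{lem:stab} with $A'=1/(2\sigma)$, \eqref{Mb} and \eqref{exp} give
\begin{equation}\label{up}
\norm{\cW}\le2\eps^{1+2\sigma}.
\end{equation}

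Let $t_1=k^{\mathsf a}/\re\lambda_k$, so that $\eps e^{t_1\re\lambda_k}=1$. By \eqref{long}, $t_1=o(\varrho)$. On the box
\[
t_1\le t\le t_1+1/k,\qquad|x_1-4r|\le\pi/k,
\]
we have $\chi=1$ and $e^{-\gamma\psi}\ge c_1\eps^{1+\sigma}$. The mean of $|D_*|^2$ over the box is at least $1/2$, whereas $|D|\le\cM\to0$. Hence $\norm{\cW}\ge c_1k^{-1}\eps^{1+\sigma}$. Since $k\eps^\sigma\to0$ as $j\to\infty$, this contradicts \eqref{up}. Theorem \ref{thm2} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Take for $(p,u_1,v_1,\rho)$ the datum given by Theorem \ref{thm2}(i) in dimension one, and keep the other velocity components equal to their values in $\bar Z$. If there were exactly one smooth solution on $[0,T]$, it would be invariant under translations in $x'$. Then $(p,u_1,v_1,\rho)$ would be a smooth solution of the one-dimensional problem, which is impossible.
\end{proof}

\appendix
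\section{Equations for the auxiliary functions}

\begin{proof}[Proof of Lemma \ref{lem:aux}]
We write $\equiv$ for equality up to an analytic function of $(Z,\nabla U,\nabla V)$. By \eqref{gas} and \eqref{dust}, $\partial_tU\equiv0$ and $\partial_tV\equiv0$. Also $D_v\rho\equiv e$ and $D_u=D_v-w\cdot\nabla$.

Apply $D_u$ to the first equation in \eqref{gas} and the divergence to the second:
\[
\frac{D_u^2p}{nc^2}+D_u\dv u\equiv H(e-w\cdot\nabla\rho),\qquad D_u\dv u+\frac{\Delta p}n\equiv\frac\kappa n\,w\cdot\nabla\rho .
\]
Subtraction gives
\[
c^{-2}D_u^2p-\Delta p+(\kappa+nH)\,w\cdot\nabla\rho\equiv nHe .
\]
Since $\varphi=D_vp$, we have
\[
D_u^2p\equiv(D_v-2w\cdot\nabla)\varphi+\sum_{i,j}w_iw_j\partial_i\partial_jp,\qquad\dv G\equiv\sum_{i,j}a_{ij}\partial_i\partial_jp-(\kappa+nH)\,w\cdot\nabla\rho .
\]
These three relations give the first equation in \eqref{auxeq}. The second follows from
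\[
D_vG\equiv a\nabla\varphi-(\kappa+nH)\,e\,w .
\]

For the third, take the divergence of the equation for $v$ and use $w\cdot\nabla\kappa=D_v\kappa-D_u\kappa$. This gives the exact identity
\begin{equation}\label{h}
D_vh=-\sum_{i,j}\partial_iv_j\,\partial_jv_i+\dv(\Omega v)-\kappa\dv v+\kappa\dv u+\partial_U\kappa\cdot D_uU+\partial_V\kappa\cdot D_uV .
\end{equation}
By \eqref{dust}, $D_uV=D_vV-w\cdot\nabla V$ is a function of $(U,V,\nabla V)$. Furthermore
\[
\nabla p=a^{-1}\big(G+(\kappa+nH)\rho w\big),\qquad D_up=\varphi-w\cdot\nabla p .
\]
With \eqref{gas}, these formulas express $\dv u$ and $D_uU$ as analytic functions of $(Z,\varphi,G)$ that are affine in $(\varphi,G)$. So the right side of \eqref{h} has the required form.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} C. Baranger and L. Desvillettes, Coupling Euler and Vlasov equations in the context of sprays: the local-in-time, classical solutions, {\it J. Hyperbolic Differ. Equ.} 3 (2006), 1--26.

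\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, {\it Real Algebraic Geometry}, Springer, 1998.

\bibitem{Br} M. D. Bronshtein, The Cauchy problem for hyperbolic operators with characteristics of variable multiplicity, {\it Trudy Moskov. Mat. Obshch.} 41 (1980), 83--99.

\bibitem{CJ} Y.-P. Choi and J. Jung, On the Cauchy problem for the pressureless Euler--Navier--Stokes system in the whole space, arXiv:2008.00467.

\bibitem{CK} Y.-P. Choi and B. Kwon, The Cauchy problem for the pressureless Euler/isentropic Navier--Stokes equations, arXiv:1604.04886.

\bibitem{CNR} F. Colombini, T. Nishitani and J. Rauch, Weakly hyperbolic systems by symmetrization, arXiv:1508.03945.

\bibitem{Da} R. Danchin, An elementary approach to the pressureless Euler--Navier--Stokes system, arXiv:2602.06821.

\bibitem{GM} D. G\'erard-Varet and N. Masmoudi, Well-posedness for the Prandtl system without analyticity or monotonicity, {\it Ann. Sci. \'Ec. Norm. Sup\'er.} 48 (2015), 1273--1325.

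\bibitem{HP} T. P. Heinemann and M. E. Pessah, On the ultraviolet catastrophe of the acoustic resonant drag instability, arXiv:2612.06415.

\bibitem{HS} P. F. Hopkins and J. Squire, The resonant drag instability (RDI): acoustic modes, {\it Mon. Not. R. Astron. Soc.} 480 (2018), 2813--2838.

\bibitem{Ho} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators I, II}, Springer, 1983.

\bibitem{Ka} K. Kajitani, Local solution of Cauchy problem for nonlinear hyperbolic systems in Gevrey classes, {\it Hokkaido Math. J.} 12 (1983), 434--460.

\bibitem{LO} J. Leray and Y. Ohya, \'Equations et syst\`emes non-lin\'eaires, hyperboliques non-stricts, {\it Math. Ann.} 170 (1967), 167--205.

\bibitem{LMX} N. Lerner, Y. Morimoto and C.-J. Xu, Instability of the Cauchy--Kovalevskaya solution for a class of nonlinear systems, {\it Amer. J. Math.} 132 (2010), 99--123.

\bibitem{LNT} N. Lerner, T. Nguyen and B. Texier, The onset of instability in first-order systems, arXiv:1504.04477.

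\bibitem{LY} W.-X. Li and T. Yang, Well-posedness in Gevrey function spaces for the Prandtl equations with non-degenerate critical points, {\it J. Eur. Math. Soc.} 22 (2020), 717--775.

\bibitem{Ma} F. E. Marble, Dynamics of dusty gases, {\it Annu. Rev. Fluid Mech.} 2 (1970), 397--446.

\bibitem{Me} G. M\'etivier, Remarks on the well-posedness of the nonlinear Cauchy problem, {\it Contemp. Math.} 368 (2005), 337--356.

\bibitem{Mo} B. Morisse, On hyperbolicity and Gevrey well-posedness. Part one: the elliptic case, {\it Ann. H. Lebesgue} 3 (2020), 1195--1239.

\bibitem{Sa} P. G. Saffman, On the stability of laminar flow of a dusty gas, {\it J. Fluid Mech.} 13 (1962), 120--128.

\bibitem{SH1} J. Squire and P. F. Hopkins, Resonant drag instability of grains streaming in fluids, {\it Astrophys. J. Lett.} 856 (2018), L15.

\bibitem{SH2} J. Squire and P. F. Hopkins, Resonant drag instabilities in protoplanetary discs: the streaming instability and new, faster growing instabilities, {\it Mon. Not. R. Astron. Soc.} 477 (2018), 5011--5040.

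\end{thebibliography}

\end{document}
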